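\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathbf L}
\newcommand{\ee}{\mathbf e}
\newcommand{\ov}{\overline}

\begin{document}

\title{Two-Sided Bounds for the Orbital Diameter of Primitive Affine Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rekv\'enyi gave lower bounds for the orbital diameter $d$ of a primitive affine group with almost quasisimple point stabilizer and underlying space of dimension $n$. For stabilizers of Lie type of rank $l$ in defining characteristic we prove bounds in both directions. If $l$ is large and $n$ is polynomially bounded in $l$, then $d$ has order $n/l$. For every module, $d$ is within a power of $\log n$ of $n/l$, provided the stabilizer contains the scalars. We deduce that, for all almost quasisimple stabilizers and apart from natural modules, $n\le 2d^2+d$ once $d$ is large, which is best possible. We also prove Rekv\'enyi's conjecture on the two cases left open in the classification of diameter 2 in defining characteristic.
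\end{abstract}

\maketitle

\section{Introduction}

An \emph{orbital graph} of a transitive group $G\le Sym(\Omega)$ is an undirected graph on $\Omega$ whose edges form one $G$-orbit. Higman showed that these graphs are all connected precisely when $G$ is primitive. The largest of their diameters is then the \emph{orbital diameter} $orbdiam(G,\Omega)$.

For an affine group $G=VG_0$, with $V=V_n(q_0)$ and $G_0\le \Gamma L_n(q_0)$, this is an additive invariant. It is the least $d$ such that, for every $v\ne0$, each vector of $V$ is a sum of at most $d$ elements of $\pm v^{G_0}$.

Liebeck, Macpherson and Tent \cite{LMT} studied the families of primitive groups of bounded orbital diameter. Their Proposition 3.6 says that if $G_0^\infty$ is quasisimple and absolutely irreducible, and is not a classical group on its natural module, then $orbdiam(G,V)\le d$ forces $n\le f(d)$ for some function $f$. Rekv\'enyi \cite{R} made this quantitative by proving explicit lower bounds for $d$.

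The upper bounds known to us are all at least linear in the dimension. If $G_0$ contains the scalars then $d\le n$ \cite[Lemma 3.1]{LMT}. Writing $|V|=p^N$, one has $d\le (p-1)N$ in general \cite{MS}, and $d\le 9N^3$ if $p$ divides $|G_0|$ \cite{Sk}. A refinement in \cite{MS2} uses the composition factors of $G_0$ that are not of Lie type in characteristic $p$.

We work in the setting of \cite{R}.

\begin{hypothesis}\label{hyp}
The group $G=VG_0$ is primitive affine, with $V=V_n(q_0)$ of characteristic $p$. The group $L=G_0^\infty$ is quasisimple and absolutely irreducible on $V$, and this representation is not realisable over a proper subfield of $\F_{q_0}$. We put $d=orbdiam(G,V)$.
\end{hypothesis}

Logarithms are to base 2. We write $x\ll y$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if $x\ll y\ll x$.

\subsection{Lie type Stabilizer in Defining Characteristic}
Let $L=X_l(q)$ with $q=p^e$, where $l$ is the rank of the algebraic group. By \cite[Theorem 1.4]{R}, we have $d\ge\lfloor l/2\rfloor$ unless $V$ is a natural module, and $d\ge l^2/18$ if $n>(2l+1)^2$. These bounds depend only on the rank. Our main theorem shows that the quantity governing $d$ is $n/l$. Put
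\[
\kappa=\frac{\log n}{\log(2+l/\log n)} .
\]
Then $\kappa\le\log n$, and $\kappa$ is bounded in terms of $A$ when $n\le l^A$.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp} with $L=X_l(q)$ and $q=p^e$.
\begin{enumerate}[(i)]
\item We have $d\gg \dfrac{n}{\kappa l}$.
\item If $n\le 2^{l/128}$, or if $G_0$ contains the scalars, then $d\ll \min\{e,\kappa\}\,\dfrac{\kappa n}{l}$.
\end{enumerate}
\end{theorem}

In particular, if $n\le l^A$ and $l$ is large in terms of $A$, then $d$ lies between two positive multiples of $n/l$ that depend only on $A$. This holds for every field and needs no assumption on scalars.

Part (i) is a uniform version of the counting argument of \cite{LMT,R}, and the main work lies in (ii). In large characteristic we can remove the gap between the bounds.

\begin{theorem}\label{large}
Fix an irreducible root system of rank $l$ and a dominant weight $\lambda\neq0$. Let $D$ be the number of positive roots not orthogonal to $\lambda$. Assume Hypothesis \ref{hyp}, where $L$ is untwisted of this type in characteristic $p$, $V=V(\lambda)$, and $G_0$ contains the scalars. If $p$ is large in terms of the root system and $\lambda$, then
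\[
\frac n{D+1}\le d\le \frac{2n}{D+1}+8l^2+5\qquad\text{and}\qquad d\asymp \frac nD .
\]
\end{theorem}

Example \ref{ex} shows that Theorem \ref{main}(i) is optimal up to the constant. It also shows that in (ii) some power of $\kappa$ and some hypothesis are needed, and that $d\asymp n/D$ is false without a condition on $p$. We have not found $d$ up to an absolute constant for all $q$ and $V$ at once: the bounds in Theorem \ref{main} can differ by a factor of order $\kappa^3$.

The list of groups with $d\le2$ in \cite[Theorem 1.5]{R} contains two undecided families, and \cite[Remark 1.6]{R} conjectures that neither occurs. We confirm this.

\begin{theorem}\label{two}
Assume Hypothesis \ref{hyp}. If $L$ has type ${}^2D_5(q)$ and $V=V_{16}(q^2)$ is a half-spin module, or if $L={}^3D_4(q)$ and $V=V_8(q^3)$, then $d\ge3$.
\end{theorem}

\subsection{Other Stabilizers}
For alternating groups of large degree, \cite[Theorem 1.8]{R} gives $n\le d^{2+\epsilon}$, the fully deleted permutation module being treated separately. We lower the exponent to 1. This is optimal, since $d\le n$ when scalars are present. In cross characteristic the following bound is already in the proof of \cite[Theorem 1.13]{R}.

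\begin{theorem}\label{other}
Assume Hypothesis \ref{hyp} with $L$ not of Lie type in characteristic $p$. Then $d\gg n/(\log n)^2$, and so $n\ll d(\log 2d)^2$.
\end{theorem}

\subsection{The Optimal Function}
Finally we determine the best possible function $f$ for all large arguments.

\begin{theorem}\label{fd}
There is an absolute constant $d_0$ with the following property. Assume Hypothesis \ref{hyp}, and suppose that $L$ is not a classical group with natural module $V$ (up to automorphisms). If $t\ge d_0$ and $orbdiam(G,V)\le t$, then
\[
n\le 2t^2+t .
\]
Equality holds for $G_0=SL_{2t+1}(q)$, $q\ge3$, acting on the alternating square of its natural module.
\end{theorem}

We have not computed $d_0$. Some threshold is needed, because $D_5(q)$ with scalars has orbital diameter 2 on $V_{16}(q)$ \cite[Theorem 1.5]{R}.

\section{Preliminary Results}

Let $\K=\ov{\F}_p$, and write $\ov M$ for the extension of scalars of a module $M$ to $\K$. For a group $X$ acting on $M$, let $[M,X]$ be the span of the vectors $(x-1)v$ with $x\in X$ and $v\in M$. Put $[M,X,Y]=[[M,X],Y]$, and so on.

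\subsection{Representations in Defining Characteristic}
Let $L=X_l(q)$, with $q=p^e$ and $q_0=p^{e_0}$, and let $\LL$ be the corresponding simply connected algebraic group. We regard $B_l(2^e)$ as $C_l(2^e)$. The following facts are in \cite[\S5.4]{KL}. By Steinberg's theorems,
\begin{equation}\label{stein}
\ov V=\bigotimes_{a=0}^{e-1}V(\lambda_a)^{(p^a)}
\end{equation}
for uniquely determined $p$-restricted weights $\lambda_a$, with the usual restriction on the $\lambda_a$ for Suzuki and Ree groups. Since $\ov V\cong \ov V^{(q_0)}$, each $\lambda_a$ occurs at least $e/e_0$ times, up to graph automorphisms. If $L$ is classical then $q_0\le q^2$.

A Sylow $p$-subgroup of $L$ fixes only the highest weight line of $\ov V$ pointwise \cite{Cu}. The stabilizer of this line is a parabolic subgroup $P$. Let $\OO$ be the set of nonzero vectors of $V$ that are fixed by some Sylow $p$-subgroup of $L$. Then $\OO$ is $G_0$-invariant, and it consists of the nonzero vectors on $|L:P|$ lines.

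Suppose that $L$ is classical and $l\ge5$. We write weights in the standard $m$ coordinates, where $m=l+1$ in type $A$ and $m=l$ otherwise. Let $s(\mu)$ be the number of nonzero coordinates of $\mu$. In type $A$, where weights are taken modulo $(1,\dots,1)$, we use a representative minimising this number. Put
\[
k_a=\max\{s(\mu):\mu\text{ a weight of }V(\lambda_a)\},\qquad k=\sum_{a=0}^{e-1}k_a\ \ge1 .
\]

\begin{lemma}\label{support}
We have $k\le 2\log n$ and $k\le7\kappa$.
\end{lemma}

\begin{proof}
Let $s=s(\mu)\ge1$. The Weyl group orbit of $\mu$ has size at least $\binom ms\ge (m/s)^s$. We claim that its size is also at least $2^{s/2}$. This is clear if $s\le m/2$, and in types $B$, $C$, $D$ it follows by changing signs.

In type $A$ with $s>m/2$, each value occurs in fewer than $m/2$ coordinates. So some set of values occupies exactly $j$ coordinates with $m/3\le j\le m/2$. The orbit then has size at least $(m/j)^j\ge2^{m/2}$.

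Now \eqref{stein} gives $n\ge2^{k/2}$ and $n\ge (m/k)^k$. Put $x=l/\log n$. If $x<8$, then $k\le 2\log n\le 2\kappa\log 10<7\kappa$. If $x\ge8$, then $m/k\ge x/2\ge\sqrt{2+x}$, so $k\le2\kappa$.
\end{proof}

It follows that $\kappa\gg1$ for every $L$, since $\kappa\asymp\log n$ when $l\le8$.

\subsection{Primitive Affine Groups}
Under Hypothesis \ref{hyp}, the Galois conjugates of $\ov V$ are pairwise non-isomorphic. Hence $V$ is irreducible as an $\F_pL$-module, with endomorphism ring $\F_{q_0}$. In particular, every nonzero $L$-orbit generates $V$ additively. Also $G_0$ acts on the lines of $V$ through a subgroup of $Aut(L/Z(L))$.

\begin{lemma}[{\cite[Lemmas 2.1 and 3.1]{LMT}}]\label{count}
\leavevmode
\begin{enumerate}[(i)]
\item If $S=-S$ is a nonempty $G_0$-invariant set of nonzero vectors, then $q_0^n\le(|S|+1)^d$. In particular, if some line has $t$ images under $G_0$, then $n\le d(1+\log_{q_0}t)$.
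\item If $G_0$ contains the scalars, then $d\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), every vector is a sum of $d$ elements of $S\cup\{0\}$. For (ii), every nonzero orbit contains a basis.
\end{proof}

\section{Lie Type Stabilizer in Defining Characteristic}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{count}(i), it is enough to show that $\log_{q_0}|L:P|\ll\kappa l$. If $l\le8$, then $n\ge2^{e/e_0}$ gives $\log_{q_0}|L|\ll e/e_0\le\log n\ll\kappa$.

Let $l>8$, and put $j=\max_a k_a$, so that $je/e_0\le k$. The weights $\lambda_a$ are dominant. In types $B$, $C$, $D$ they therefore vanish outside the first $j$ coordinates, and in type $A$ they are constant outside the first $j$ and the last $j$. A root involving none of these coordinates is orthogonal to all the $\lambda_a$ and to their images under graph automorphisms. So the number $D$ of positive roots outside the Levi subsystem of $P$ satisfies
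\begin{equation}\label{D}
D\ll jl\ll\kappa l .
\end{equation}
There are at most $2^D$ Bruhat cells in $L/P$, since a minimal coset representative is determined by its inversions. Each cell has at most $q^D$ points. Hence $\log_{q_0}|L:P|\le 2De/e_0\ll kl\ll\kappa l$.
\end{proof}

\subsection{The Upper Bound}
We fill $V$ layer by layer, along a filtration defined by commuting root subgroups. On each layer these subgroups act additively, so that one summand carries many free parameters. A summand for the $j$th layer uses $2^j$ vectors of the orbit, but the dimensions of the layers fall fast enough to compensate.

The scheme is in the spirit of the recursive bounds of Cohen and Litsyn \cite{CL} for Reed--Muller codes, and the selection argument in Step 2 below resembles Flanders' theorem on spaces of matrices of bounded rank \cite{Fl}. Unipotent elements also underlie the upper bound in \cite{Sk}.

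Let $E$ and $F$ be finite subfields of $\K$, with $|F|=p^u$ and $|E|\le|F|^2$. For $w\in\K^{r-1}$ put
\[
z(w)=\begin{pmatrix}I_{r-1}&w\\0&1\end{pmatrix},\qquad Z_w=\{z(tw):t\in F\}.
\]
Let $\ee_1,\dots,\ee_{r-1}$ be the standard basis. Put $Z_i=Z_{\ee_i}$ and $Q=Z_1Z_2\cdots Z_{\lfloor r/2\rfloor}$.

\begin{prop}\label{cover}
Let $V$ be an $n$-dimensional module for $SL_r(F)$ over $E$. Suppose that the action on $\ov V$ extends to a rational action of $GL_r(\K)$ in which every weight has at most $k$ nonzero coordinates, where $1\le k\le r/32$. Let $\mathcal C$ be the set of $c\ge1$ such that $t^c$ occurs in the matrix of $z(t\ee_1)$ on $\ov V$, and put
\[
H=\{0\le a<u:\ p^a\equiv c\ (\mathrm{mod}\ p^u-1)\text{ for some }c\in\mathcal C\},\qquad h=|H|.
\]
Let $S=-S$ be an $SL_r(F)$-invariant set that generates $V$ additively. Then every element of $[V,Q]$ is a sum of at most $1152\,hkn/r$ elements of $S$.
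\end{prop}

\begin{proof}
Put $\theta=8k/r$ and $b=\lfloor r/(32k)\rfloor$, so that $b\ge r/(64k)$ and $2\theta b\le\frac12$. For $1\le i\le r/2$ let
\[
M_i=V/[V,Z_1\cdots Z_{i-1}],\qquad \delta_i=\dim[M_i,Z_i].
\]
In Steps 1 and 2 we fix $i$ and write $M=M_i$. The groups $z(\K^{r-1})$ and the general linear group on the coordinates $i,\dots,r-1$ both centralize $Z_1\cdots Z_{i-1}$, so they act on $\ov M$.

\medskip\noindent\textbf{Step 1.} \emph{We have $\delta_i\le\theta n$. If $w_0,\dots,w_j\in F^{r-1}$ are supported on the coordinates $i,\dots,r-1$, then}
\begin{equation}\label{decay}
\dim[M,Z_{w_0},\dots,Z_{w_j}]\le\theta^j\delta_i ,
\end{equation}
\emph{and this commutator is zero if $j\ge2k$.}

For $0\le j\le 2k+1$ put $N_j=[\ov M,Z_i,\dots,Z_{i+j-1}]$, with $N_0=\ov M$. The operator $\prod_{\tau=0}^{2k}(z(t_\tau\ee_{i+\tau})-1)$ changes at least $2k+1$ coordinates of a weight. Two weights differ in at most $2k$ coordinates, so $N_{2k+1}=0$.

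Let $j\le2k$ and $i'=i+j$. The space $N_j$ is invariant under $z(\K\ee_{i'})$ and under the general linear group on the coordinates $i',\dots,r-1$. There are at least $r/4$ of these coordinates. Decompose $N_j$ into weight spaces for the diagonal torus of that group, and let $N'$ be the sum of those whose weight $\mu$ has $\mu_{i'}\ne0$. Permuting the coordinates and averaging gives $\dim N'\le(4k/r)\dim N_j$.

If $y\in N_j$ has weight $\mu$, then $(z(t\ee_{i'})-1)y=\sum_{c\ge1}t^cy_c$, where $y_c\in N_j$ has weight $\mu+c\varepsilon_{i'}$. The vector $y_c$ lies in $N'$ unless $c=-\mu_{i'}$, and in that case $y\in N'$. So each vector in a weight basis of $N'$ contributes at most one dimension to $(N_{j+1}+N')/N'$, and the other weight vectors contribute nothing. Therefore
\[
\dim N_{j+1}\le2\dim N'\le\theta\dim N_j .
\]
As $\dim N_1=\delta_i$, we get $\delta_i\le\theta n$ and $\dim N_{j+1}\le\theta^j\delta_i$.

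Still with $j\le 2k$, let $w_0,\dots,w_j$ range over the vectors in $\K^{r-1}$ supported on $i,\dots,r-1$. The dimension of $[\ov M,Z_{w_0},\dots,Z_{w_j}]$ is the rank of a matrix whose entries are polynomials in the $w_\tau$. It is therefore maximal on a dense open set, and so at some linearly independent tuple. All such tuples are conjugate to $(\ee_i,\dots,\ee_{i+j})$. Thus the maximum is $\dim N_{j+1}$, and Step 1 follows.

\medskip\noindent\textbf{Step 2.} \emph{Let $B$ be a subset of $\{i,\dots,i+b-1\}$, and put $Q_B=z(F^B)$. Every element of $[M,Q_B]$ is the image of a sum of at most $16h\delta_i$ elements of $S$.}

Put $M^0=M$ and $M^{j+1}=[M^j,Q_B]$. By Step 1, this series reaches zero. Fix $j\ge0$ and let $A=M^{j+1}/M^{j+2}$. For $y\in M^j$ the map
\[
\phi_y:F^B\to A,\qquad \phi_y(w)=(z(w)-1)y+M^{j+2},
\]
is additive. For a multiset $I=\{i_1,\dots,i_j\}$ of elements of $B$, let $Y_I$ be the set of vectors
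\[
(g_1-1)\cdots(g_j-1)x\qquad(g_\tau\in Z_{i_\tau},\ x\text{ in the image of }S).
\]
The sets $Y_I$ together generate $M^j$ additively. So $A$ is the sum of the subgroups $\phi_y(F^B)$, taken over all $I$ and all $y\in Y_I$.

Fix $I$. Choose a maximal sequence $y_1,\dots,y_s\in Y_I$ such that the subgroups $A_\tau=\sum_{\nu\le\tau}\phi_{y_\nu}(F^B)$ increase strictly, starting from $A_0=0$. Then $A_s$ contains $\phi_y(F^B)$ for every $y\in Y_I$. We claim that
\begin{equation}\label{s}
s\le4h\theta^j\delta_i .
\end{equation}

We may assume $s\ge1$. For each $\tau$, the vectors $w$ with $\phi_{y_\tau}(w)\in A_{\tau-1}$ form a proper subgroup of $F^B$. By averaging, there is a nonzero $w\in F^B$ for which the set $T=\{\tau:\phi_{y_\tau}(w)\notin A_{\tau-1}\}$ has size at least $s/2$. Let $A'$ be the image of $[M,Z_{i_1},\dots,Z_{i_j},Z_w]$ in $A$. By \eqref{decay}, $\dim A'\le\theta^j\delta_i$. For $\gamma\in F^T$ define an additive map
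\[
\psi_\gamma:F\to A',\qquad \psi_\gamma(t)=\sum_{\tau\in T}\phi_{y_\tau}(\gamma_\tau tw).
\]
If $\gamma\ne0$ and $\tau$ is the largest index with $\gamma_\tau\ne0$, then $\psi_\gamma(\gamma_\tau^{-1})\notin A_{\tau-1}$. As $\psi_\gamma$ is also additive in $\gamma$, these $|F|^{|T|}$ maps are distinct.

Now $z(tw)$ is conjugate to $z(t\ee_1)$ by a matrix independent of $t$. So $\psi_\gamma$ is given by a polynomial with exponents in $\mathcal C$. Reduce this polynomial modulo $t^{|F|}-t$. The coefficients of the reduced polynomial lie in the span of its values, and by additivity its exponents are powers of $p$. Hence
\[
\psi_\gamma(t)=\sum_{a\in H}t^{p^a}x_a\qquad\text{with }x_a\in\ov{A'} .
\]
The maps $F\to A'$ of this shape form an $E$-space of dimension at most $h\dim A'$, because $E$-independent maps remain independent over $\K$. Thus $|F|^{s/2}\le|E|^{h\dim A'}\le|F|^{2h\dim A'}$, which proves \eqref{s}.

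Each element of $A_s$ has the form $\sum_\tau\phi_{y_\tau}(w_\tau)$. Each term is represented by the vector $(z(w_\tau)-1)y_\tau\in M^{j+1}$, which is the image of a sum of $2^{j+1}$ elements of $S$. There are at most $\binom{b+j-1}{j}$ multisets $I$. Given an element of $M^1$, we match it modulo $M^2$, then match the remainder modulo $M^3$, and so on. The number of elements of $S$ used is at most
\[
\sum_{j\ge0}\binom{b+j-1}{j}\,4h\theta^j\delta_i\cdot2^{j+1}
=\frac{8h\delta_i}{(1-2\theta)^{b}}\le\frac{8h\delta_i}{1-2\theta b}\le16h\delta_i .
\]

\medskip\noindent\textbf{Step 3.} \emph{Summing over blocks.}

The $\delta_i$ are the dimensions of successive quotients in a filtration of $[V,Q]$, so $\sum_i\delta_i\le n$. They are non-increasing, since \eqref{decay} gives $\delta_{i+1}\le\dim[M_i,Z_{i+1}]\le\delta_i$.

Cut $\{1,\dots,\lfloor r/2\rfloor\}$ into consecutive blocks of length $b$, the last one possibly shorter. Given an element of $[V,Q]$, apply Step 2 to the last block. The remainder lies in the commutator of $V$ with the earlier blocks, and we continue downwards. The number of elements of $S$ used is at most
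\[
16h\sum_{\tau\ge0}\delta_{1+\tau b}\le16h\Big(\delta_1+\frac nb\Big)\le16h\cdot\frac{72kn}{r}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We show that if $L$ is classical and $l\ge64k$, then
\begin{equation}\label{goal}
d\ll\min\{e,k\}\,kn/l ,
\end{equation}
with no assumption on scalars. By Lemma \ref{support} this suffices. Indeed, $n\le2^{l/128}$ implies $l\ge128$ and $l\ge 64k$. In all cases not covered by \eqref{goal} we have $l\ll\kappa$ and $G_0$ contains the scalars, so $d\le n\ll\kappa n/l$.

\emph{The subgroup $SL_r(F)$.} In types $B$, $C$, $D$ no weight of $V(\lambda_a)$ is half-integral, since $k<m$. So $V(\lambda_a)$ is a module for the connected symplectic or orthogonal group.

In type $A$, extend $V(\lambda_a)$ to $GL_m(\K)$. Each weight takes one value on all but at most $k_a$ coordinates. Two weights that differ by a multiple of a root share this value, and by irreducibility any two weights are joined by a chain of such steps. After twisting by a power of the determinant, the common value is $0$.

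If $L$ is linear, let $r=m$ and $K=SL_m(q)$. Otherwise let $r$ be the Witt index of the natural module, and let $K=SL_r(F)$ be the subgroup stabilizing a pair of opposite maximal totally singular subspaces. Here $F=\F_{q^2}$ for unitary groups and $F=\F_q$ in all other cases. We have $r\ge l/2\ge32k$ and $q_0\le|F|^2$.

The action of $K$ on $\ov V$ extends to $GL_r(\K)$. In the unitary case we use the embedding $g\mapsto \mathrm{diag}(g,(g^{(q)})^{-T})$, with an extra entry 1 if $m$ is odd. By \eqref{stein}, every weight of $GL_r(\K)$ has at most $k$ nonzero coordinates.

\emph{The number $h$.} Clearly $h\le u\le2e$. We show that $h\le6k$.

The coordinates of $\lambda_a$ form a monotone sequence with steps at most $p-1$. This sequence contains $0$ and has at most $k_a$ nonzero terms. By convexity, every coordinate of every weight of $V(\lambda_a)$ has absolute value at most $(p-1)k_a$. So a root element $x_\alpha(t)$, with $\alpha=\varepsilon_i-\varepsilon_j$, acts on $V(\lambda_a)$ with degree at most $2(p-1)k_a$ in $t$.

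The element $z(t\ee_1)$ is such a root element, or in the unitary case a product $x_\alpha(t)x_{\alpha'}(\pm t^q)$. Hence every $c\in\mathcal C$ has the form
\[
c=\sum_{a=0}^{u-1}c_ap^a,\qquad 0\le c_a\le2(p-1)k_a ,
\]
where subscripts of $k$ are read modulo $e$ and those of $c$ modulo $u$. Suppose that $c\equiv p^a\pmod{p^u-1}$. Multiplying by $p^{u-1-a}$ shows that the positive integer $\sum_{i=0}^{u-1}c_{a-i}p^{u-1-i}$ is congruent to $p^{u-1}$. It is therefore at least $p^{u-1}$. Considering separately the cases $k_a\ge1$ and $k_a=0$, we obtain
\[
1\le k_a+2(p-1)\sum_{i=1}^{u-1}p^{-i}k_{a-i}\qquad\text{for all }a\in H .
\]
Summing over $a\in H$ gives $h\le3\sum_{a=0}^{u-1}k_a\le6k$.

\emph{Generation.} Let $v\ne0$ and $S=\pm v^L$. By Proposition \ref{cover}, every element of $[V,Q]$ is a sum of $O(hkn/l)$ elements of $S$. The same holds for the transposed group $Q^T$, by composing the action with the inverse transpose map. It also holds for all $L$-conjugates of $Q$ and $Q^T$.

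Two conjugates of $Q$ and two of $Q^T$ generate $K$. If $L$ is not linear, let $X$ be the quasisimple classical group acting on the orthogonal complement of the first $r-4$ hyperbolic pairs, a space of dimension 8, 9 or 10. Then $L=\langle K,X\rangle$, since $K$ and $X$ between them contain the root subgroups of the simple roots and their negatives. The group $X$ contains a conjugate of $Z_1$. By Guralnick and Saxl \cite[Theorem 4.2]{GS}, $X$ is generated by a bounded number of conjugates of any noncentral element.

Thus $L$ is generated by a bounded number of conjugates $Q_1,Q_2,\dots$ of $Q$ and $Q^T$. Then $V=[V,L]=\sum_i[V,Q_i]$, and \eqref{goal} follows.
\end{proof}

\subsection{Large Characteristic}
We use the following theorem of Blomenhofer and Casarotti \cite[Theorem 1.1]{BC}. Let $Y$ be an invariant irreducible cone of dimension $N$ in an irreducible complex module of dimension $n$. If $s\ge n/N+N$, then the sums of $s$ points of $Y$ are Zariski dense. Passing from a dense set to all vectors by doubling is an idea of Blekherman and Teitler \cite{BT}. For related covering results over $\mathbb C$, see \cite{JS}.

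\begin{proof}[Proof of Theorem \ref{large}]
In this proof $O(\cdot)$ may depend on the root system and on $\lambda$. For large $p$, the module $\ov V$ is the reduction of the complex module of highest weight $\lambda$, and $q_0=q$. Also $|\OO|+1\le2q^{D+1}$ and $q>2^n$. Lemma \ref{count} gives $q^n\le2^nq^{d(D+1)}$, so $d\ge n/(D+1)$.

Put $s=\lceil n/(D+1)\rceil+4l^2+1$. For $v\ne0$ consider the morphism
\[
\Psi_v:(\mathbb A^1\times\LL)^s\to\mathbb A^n,\qquad (c_i,g_i)_i\mapsto\sum_i c_ig_iv .
\]
Over $\mathbb C$, the closure of $\mathbb C\LL v$ contains the highest weight orbit. Its dimension therefore lies between $D+1$ and $\dim\LL+1\le4l^2+1$. So $\Psi_v$ is dominant for every $v\ne0$. This is a first-order statement, and hence it also holds over $\K$ for large $p$.

Fix $0\ne v\in V$. Let $R$ be the dimension of the domain of $\Psi_v$, and let $A\subseteq V$ be the image of its $\F_q$-points. Outside a proper subvariety of bounded degree, the fibres of $\Psi_v$ have dimension $R-n$. By the Lang--Weil estimates \cite{LW}, the complement of this subvariety has at least $q^R/2$ rational points, and each fibre contains $O(q^{R-n})$ of them. So $A$ has density $\alpha$ with $1/\alpha=O(1)$.

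For $\xi\in V^*$, let $\beta(\xi)$ be the proportion of $g\in\LL(\F_q)$ with $\xi(gv)=0$. If $\xi\ne0$, then $g\mapsto\xi(gv)$ is a nonzero regular function of bounded degree, so $\beta(\xi)=O(1/q)$. Let $\chi$ be a nontrivial additive character of $\F_q$, and put $\widehat A(\xi)=q^{-n}\sum_{a\in A}\chi(\xi(a))$. For $x\in V$, the number of solutions of
\[
x=a+a'+cgv\qquad(a,a'\in A,\ c\in\F_q,\ g\in\LL(\F_q))
\]
is a positive multiple of
\[
\sum_{\xi}\widehat A(\xi)^2\beta(\xi)\chi(-\xi(x))\ge\alpha^2-O(\alpha/q)>0 .
\]
Here we used $\sum_\xi|\widehat A(\xi)|^2=\alpha$. Hence $d\le2s+1\le 2n/(D+1)+8l^2+5$.

If $n\ge l^4$, this gives $d\ll n/D$, because $D\le2l^2$. If $n<l^4$, then $\kappa\ll1$. In that case $D\ll l$ by \eqref{D}, and Theorem \ref{main}(ii) gives $d\ll n/l\ll n/D$.
\end{proof}

\begin{example}\label{ex}
(a) Let $V$ be the $j$th alternating power of the natural module of $SL_{l+1}(p)$, with $1\le j\le(l+1)/2$. Then $D=j(l+1-j)$ and $\log n\asymp j\log(4l/j)$, so $\kappa\asymp j$. With scalars and large $p$, Theorem \ref{large} gives $d\asymp n/(\kappa l)$.

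(b) Let $V$ be the Steinberg module of $SL_{l+1}(p)$, with $p>\max\{l,64\}$, and include the scalars. Then $n=p^D$ with $D=l(l+1)/2$, and $\OO$ lies on at most $n(1-1/p)^{-l}\le3n$ lines. So $p^n\le2^{3n}p^d$, which gives $d\ge n/2$. Thus $d\asymp n/D$ fails. If $p\le 2l$ then $\kappa\asymp l^2\log l$, so $d\ll\kappa^an/l$ fails for every $a<\frac12$.

(c) Let $G_0=PSL_2(p)$ act on its Steinberg module, of dimension $n=p$, without scalars. There is an orbit of size $p+1$, so $p^p\le2^{p+1}\binom{d+p+1}{p+1}$. Hence $d\gg n^2$.
\end{example}

\subsection{Orbital Diameter 2}

\begin{proof}[Proof of Theorem \ref{two}]
In each case we show that some vector is not a sum of two elements of $\OO\cup\{0\}$.

For ${}^2D_5(q)$, the group $P$ is the stabilizer of a totally singular $4$-space in the natural module. So
\[
|\OO|=(q^2-1)\prod_{i=2}^5(q^i+1)=(q^8-1)(q^3+1)(q^5+1),
\]
and $|\OO|+2\le\frac98\cdot\frac{33}{32}\,q^{16}<\frac65q^{16}$. The number of sums is at most the number of unordered pairs, which is $\binom{|\OO|+2}{2}<\frac{18}{25}q^{32}<|V|$.

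For ${}^3D_4(q)$, identify $V$ with $\F_{q^3}^8$. The modules $\ov V$, $\ov V^{(q)}$, $\ov V^{(q^2)}$ are the restrictions to $L$ of $V(\omega_1)$, $V(\omega_3)$, $V(\omega_4)$, in some order. Clifford multiplication gives a nonzero $\LL$-invariant trilinear form $T$ on their product. Put
\[
N(v)=T(v,v^{(q)},v^{(q^2)})\qquad(v\in V),
\]
where the powers are taken coordinatewise. The monomials $v_iv_j^qv_k^{q^2}$ are distinct, and have degree at most $1+q+q^2<q^3$ in each variable. So $N$ is not identically zero on $V$.

Let $x\in\OO$. After conjugating by an element of $L$, all of $x$, $x^{(q)}$, $x^{(q^2)}$ are highest weight vectors. The weights of the three modules have squared length 1, whereas the sum of two of $\omega_1,\omega_3,\omega_4$ has squared length 3. By invariance under the maximal torus, $T$ vanishes whenever two of its arguments come from $x$.

For $x,y\in\OO\cup\{0\}$, each of the eight terms in the expansion of $N(x+y)$ has two arguments from $x$ or two from $y$. So $N(x+y)=0$, and a vector with $N(v)\neq0$ is not such a sum.
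\end{proof}

\section{Alternating, Cross Characteristic and Sporadic Stabilizers}

\begin{proof}[Proof of Theorem \ref{other}]
By Lemma \ref{count}(i), it is enough to find a line with $t$ images under $G_0$, where $\log t\ll(\log n)^2$. Every line has at most $|Aut(L/Z(L))|$ images. This deals with the sporadic groups and with $A_r$ for $r\le8$. If $L=X_l(s)$ with $p\nmid s$, then the Landazuri--Seitz bounds \cite{LS} give $l\log s\ll\log n$, while $\log|Aut(L/Z(L))|\ll l^2\log s$.

Now let $L$ be $A_r$ or $2.A_r$ with $r\ge9$, so that $r\le n+2$ by \cite[Proposition 5.3.7]{KL}. Let $L_s$ be the preimage of $A_s$ in $L$. Suppose that $s\ge5$, and that $X$ is an $L_s$-submodule of $\ov V$ on which $L_s$ does not act by scalars.

Choose $g\in L_s$ of order 3 or 5, prime to $p$, mapping to a cycle on the last five of the $s$ points. As $A_s$ is simple, $g$ is not scalar on $X$. As $g$ has odd order, it centralizes $L_{s-5}$. So some eigenspace of $g$ on $X$ is a nonzero $L_{s-5}$-submodule of dimension at most $\frac12\dim X$.

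Starting from $X=\ov V$, this can be repeated at most $\log n$ times. We reach some $s\ge r-5\log n$ such that either $s<5$, or $L_s$ acts by scalars on a nonzero subspace. In the first case, every line has at most $r!\le24r^{r-s}$ images. In the second, the derived group of $L_s$ fixes a nonzero vector of $\ov V$, and hence one of $V$. The line it spans has at most $|S_r:A_s|\le2r^{r-s}$ images. In both cases $\log t\ll\log n\log r\ll(\log n)^2$.
\end{proof}

\section{The Optimal Function}

\begin{proof}[Proof of Theorem \ref{fd}]
It is enough to prove that $n\le2d^2+d$ whenever $n$ is sufficiently large. Suppose not, so that $d<\sqrt n$. By Theorem \ref{other}, $L$ is of Lie type in characteristic $p$. By Theorem \ref{main}(i), $\sqrt n\ll l\log n$. So $l$ is large and $n\le l^{5/2}$.

L\"ubeck \cite[Theorem 5.1]{Lu} lists the nontrivial restricted modules of dimension at most $l^3/8$ for classical groups with $l>11$. Up to duality, their highest weights are $\omega_1$, $\omega_2$, $2\omega_1$ and, in type $A$, $\omega_1+\omega_l$. Apart from the natural module, they have dimension at least $l^2/2$. So \eqref{stein} has either one nontrivial factor, which is not natural, or exactly two, both natural up to duality. Let $W$ be the natural module, of dimension $N$. Up to automorphisms there are three cases.

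\medskip\noindent\emph{Case 1: the highest weight is $2\omega_1$.} The vectors of $\OO$ are multiples of images of squares $w^2$ with $w\in W$, and $V$ and $W$ have the same field of definition. So $|\OO|+1\le q_0^N$ and $d\ge n/N$. Since $n\ge\binom{N+1}2-2\ge N^2/2$, we get $n\le2d^2$.

\medskip\noindent\emph{Case 2: the highest weight is $\omega_1+\omega_l$, or there are two factors.} With two factors, $V$ is the space of all $N\times N$ matrices. The exception is $W\otimes W^\sigma$ with $\sigma$ a field automorphism of order 2, where $V$ is the space of Hermitian matrices. For $\omega_1+\omega_l$, the space $V$ consists of the matrices of trace zero, Hermitian if $L$ is unitary, modulo the scalar matrices among them.

In all of these, the vectors of $\OO$ are represented by matrices of rank 1. The adjacency matrix $J$ of a path on $N$ vertices represents a vector of $V$, and $J-cI$ has rank at least $N-1$ for every scalar $c$. So $d\ge N-1$, and $n\le N^2\le2d^2$.

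\medskip\noindent\emph{Case 3: the highest weight is $\omega_2$.} The vectors of $\OO$ are represented by decomposable elements of $\bigwedge^2W$, which have rank 2. If $V=\bigwedge^2W$, then $d\ge\lfloor N/2\rfloor$.

Otherwise $N=2l$ and $L\le Sp(W)$. The module $V$ is then the kernel of the contraction $\bigwedge^2W\to\F_q$, modulo the multiples of the invariant element $\sum_ix_i\wedge y_i$ that lie in this kernel. Here $x_1,\dots,x_l,y_1,\dots,y_l$ is a symplectic basis. Multiplication by an element of $\F_{q^l}\setminus\F_q$ of trace zero gives a traceless linear map $T$ of $\langle x_1,\dots,x_l\rangle$ with no eigenvalue in $\F_q$. Then $\sum_iTx_i\wedge y_i$ defines a vector of $V$, all of whose representatives have rank $2l$. So again $d\ge\lfloor N/2\rfloor$.

In both situations $N\le 2d+1$, and $n\le\binom N2\le2d^2+d$.

\medskip
Each case contradicts our assumption, so the inequality is proved.

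For the equality statement, let $G_0=SL_{2t+1}(q)$ with $q\ge3$ and $t\ge2$, and let $V=\bigwedge^2W$. Then $n=2t^2+t$. The nonzero orbits are the sets $S_j$ of elements of rank $2j$, for $1\le j\le t$. The orbital graph of $S_1$ has diameter $t$.

Let $j\ge2$. In a suitable basis, an element of $S_a$ is $\sum_{i=1}^ax_i\wedge y_i$. Since $q\ge3$, every scalar is a sum of two nonzero scalars. It follows that if $a\le2j$, this element is a sum of two elements of the form $\sum_{i=1}^tc_i\,x_i\wedge y_i$, each with exactly $j$ nonzero coefficients. So the orbital graph of $S_j$ has diameter at most $2\lceil t/(2j)\rceil\le t$. Hence $orbdiam(G,V)=t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} G. Blekherman and Z. Teitler, On maximum, typical and generic ranks, \emph{Math. Ann.} 362 (2015), 1021--1031.

\bibitem{BC} A. T. Blomenhofer and A. Casarotti, Nondefectivity of invariant secant varieties, arXiv:2312.12335.

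\bibitem{CL} G. D. Cohen and S. N. Litsyn, On the covering radius of Reed--Muller codes, \emph{Discrete Math.} 106/107 (1992), 147--155.

\bibitem{Cu} C. W. Curtis, Modular representations of finite groups with split $(B,N)$-pairs, in \emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. 131, Springer, 1970.

\bibitem{Fl} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{GS} R. M. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, \emph{J. Algebra} 268 (2003), 519--571.

\bibitem{JS} U. Jezernik and \v S. \v Spenko, Additive diameters and covering complexity of irreducible representations, arXiv:2609.03882.

\bibitem{KL} P. Kleidman and M. W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} 32 (1974), 418--443.

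\bibitem{LW} S. Lang and A. Weil, Number of points of varieties in finite fields, \emph{Amer. J. Math.} 76 (1954), 819--827.

\bibitem{LMT} M. W. Liebeck, D. Macpherson and K. Tent, Primitive permutation groups of bounded orbital diameter, \emph{Proc. London Math. Soc.} 100 (2010), 216--248.

\bibitem{Lu} F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} 4 (2001), 135--169.

\bibitem{MS} A. Mar\'oti and S. V. Skresanov, Bounds for the diameters of orbital graphs of affine groups, arXiv:2205.03593.

\bibitem{MS2} A. Mar\'oti and S. V. Skresanov, On the orders of composition factors in completely reducible groups, arXiv:2306.01410.

\bibitem{R} K. Rekv\'enyi, On the orbital diameter of primitive affine groups, arXiv:2409.15960.

\bibitem{Sk} S. V. Skresanov, On a polynomial bound for the orbital diameter of primitive affine groups, arXiv:2305.03460.

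\end{thebibliography}

\end{document}
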